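# Penetration and radiative speed-up of a vortex dipole at a wide interface of Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The passage of a vortex dipole through the interface of a weakly immiscible two-component Bose–Einstein condensate is analyzed rigorously within the two-dimensional Gross–Pitaevskii equation. Every nondegenerate dipole, and in particular every sufficiently slow one, is proved to cross the interface at any angle of incidence once $\Delta=g_{12}/g-1$ is small enough. The dipole emits spin waves during the crossing and leaves faster than it arrived. The energy loss, the gain in speed, and the deflection are determined at order $\sqrt\Delta$.

## I. Introduction

A body moving through a classical fluid carries some fluid along with it, so that a marked surface in its path is left permanently deformed [1]. A vortex pair does the same. If the surface separates two immiscible fluids, the deformation costs energy and acts back on the pair.

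In a Bose–Einstein condensate (BEC), a quantized vortex dipole is a solitary wave of the Gross–Pitaevskii (GP) equation [2], and it can be created and tracked in experiments [3]. Chiron and Pacherie constructed the branch of slow dipoles and proved its nondegeneracy [4,5]. The flat interface between two immiscible BECs is also well understood [6–8].

Aioi, Kadokura, and Saito [9] simulated the collision of these two objects. They found that a fast dipole passes through a wide interface, accompanied by a "ghost" dipole in the minority component, and that it can emerge with increased speed. They explained these observations by order-of-magnitude arguments. Later simulations treated a phase boundary in a spin-1 BEC [10]. For a density step in a single component, Cawte *et al.* [11] obtained a Snell's law from conservation of the dipole's energy and tangential momentum. On the rigorous side, stability of a one-component traveling wave against a second component has been established in one dimension, without an interface [12]. To our knowledge, penetration has not been derived from the GP equation, and the energy lost in it has not been calculated.

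Here we do both in the limit of a wide interface. We prove that the dipole is transferred to the other component with empty cores, and we obtain its equation of motion inside the interface with an error bound. The leading loss is Cherenkov emission of spin waves, while sound emission is of higher order. An exact identity for the backward emission amplitude shows that the loss never vanishes.

The proof builds on the modulation and energy–momentum methods for solitary waves [13,14], and the loss takes the golden-rule form familiar from other radiation-damping problems [15]. The specific difficulty is that the crossing lasts a time $\Delta^{-1/2}$ while the coupling to spin waves has strength $\Delta^{1/2}$. Naive perturbation theory therefore does not exclude filling of the cores.

Section II sets up the equations. Section III states the result and constructs the emitted wave. Section IV controls the full nonlinear evolution, and Sec. V summarizes.

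## II. Formulation of the problem

As in the ideal system of Ref. [9], we take equal masses, $g_{11}=g_{22}=g$, and no trap. Length, velocity, and density are measured in units of the healing length, the sound velocity, and the bulk density. With $\epsilon=\sqrt\Delta$, the GP equation reads

$$
i\partial_t\psi_j=\left(-\tfrac12\nabla^2+|\psi_1|^2+|\psi_2|^2-1+\epsilon^2|\psi_{3-j}|^2\right)\psi_j,\qquad j=1,2. \tag{1}
$$

We use the notation

$$
\Lambda=\ln(1/\epsilon),\qquad T=\Lambda^{1/4}/\epsilon,\qquad \rho=\sqrt{1+r^2},\qquad \langle f_1,f_2\rangle=\mathrm{Re}\int\bar f_1f_2\,d^2r,
$$

and $\|\cdot\|$ is the $L^2$ norm. Constants in $O(\cdot)$ and $\lesssim$ may depend on the incident velocity but not on $\epsilon$. The symbol $\tilde O(\cdot)$ allows an additional power of $\Lambda$.

**The interface.** Equation (1) has an energy-minimizing stationary solution $U(x)=(u_1,u_2)=\sqrt n\,(\cos\theta,\sin\theta)$, in which $\theta$ increases from $0$ to $\pi/2$ and $\theta(0)=\pi/4$ [7]. We need the following form of its known asymptotics [6,8]:

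$$
|\theta'|\lesssim\epsilon,\qquad |n-1|+|\theta''|\lesssim\epsilon^2,\qquad |n'|\lesssim\epsilon^3, \tag{2}
$$

$$
\theta=\arctan e^{\sqrt2\epsilon x}+\tilde O(\epsilon),\qquad 
\theta'=\frac{\epsilon}{\sqrt2}\,\mathrm{sech}\sqrt2\epsilon x+\tilde O(\epsilon^2)\qquad(|x|\le T). \tag{3}
$$

To derive these, note that the energy per unit length is $O(\epsilon)$, so $n\to1$ uniformly. The stationary equation gives

$$
|U'|^2=(n-1)^2+2\epsilon^2u_1^2u_2^2,\qquad n''=2(n-1)(3n-1)+12\epsilon^2u_1^2u_2^2,
$$

and $(n\theta')'=2\epsilon^2u_1u_2(u_1^2-u_2^2)$. These identities, with the maximum principle applied to the equation for $n$ and to its derivative, give Eq. (2). The first identity then becomes $\theta'=(\epsilon/\sqrt2)\sin2\theta+O(\epsilon^2)$. This flow is contracting as one moves away from $x=0$, which gives Eq. (3).

**The vortex dipole.** A one-component traveling wave $Q(\mathbf r-\mathbf vt)$ satisfies

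$$
LQ=0,\qquad L=-\tfrac12\nabla^2+i\mathbf v\cdot\nabla+V,\qquad V=|Q|^2-1. \tag{4}
$$

We take $\mathbf v=v(\cos\alpha,\sin\alpha)$ with $0<v<1$ and $|\alpha|<\pi/2$. The labels $\parallel,\perp$ refer to $\mathbf v$, so that $\partial_x=\cos\alpha\,\partial_\parallel-\sin\alpha\,\partial_\perp$. The profile $Q$ is nonconstant, has finite energy, and is even in $r_\perp$. Such waves are smooth and, after fixing a constant phase, obey [16]

$$
Q-1=O(\rho^{-1}),\qquad \nabla Q,\ V=O(\rho^{-2}),\qquad \nabla V=O(\rho^{-3}). \tag{5}
$$

With $\mathbf j=\mathrm{Im}\,\bar Q\nabla Q$, the comoving current $\mathbf J=\mathbf j-\mathbf v|Q|^2$ is divergence free.

For $\phi=Q+\eta$ with $\eta\in H^1$, the energy is $E(\phi)=\frac12\int[|\nabla\phi|^2+(|\phi|^2-1)^2]$ and the momentum is

$$
\mathbf P(\phi)=\mathbf P_0+\boldsymbol\ell(\eta)+\mathbf p(\eta),\qquad 
\boldsymbol\ell(\eta)=2\langle-i\nabla Q,\eta\rangle,\qquad \mathbf p(\eta)=\langle\eta,-i\nabla\eta\rangle. \tag{6}
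$$

Here $\mathbf P_0=\langle Q-1,-i\nabla Q\rangle=P\mathbf v/v$. The momentum is translation invariant because $\langle i\partial_x\phi,\partial_y\phi\rangle=0$. With $W=|\phi|^2-|Q|^2$, Eq. (4) gives the exact identity

$$
E(\phi)-E(Q)-\mathbf v\cdot[\mathbf P(\phi)-\mathbf P_0]=\langle\eta,L\eta\rangle+\tfrac12\|W\|^2. \tag{7}
$$

Its quadratic part is $B(\zeta)=\langle\zeta,\mathcal L\zeta\rangle$, where $\mathcal L\zeta=L\zeta+2Q\,\mathrm{Re}\,\bar Q\zeta$. We write $B(\cdot,\cdot)$ for the associated bilinear form.

Let $X$ be the real Hilbert space with norm $\|\zeta\|_X^2=\|\nabla\zeta\|^2+\|\mathrm{Re}\,\bar Q\zeta\|^2$. Since $Q$ is not real, the Poincaré and Hardy inequalities give $\|\rho^{-3/2}\zeta\|\lesssim\|\zeta\|_X$. Logarithmic cutoffs show that $C_c^\infty$ is dense in $X$. For $q=q_1+iq_2$ we have

$$
\bar Q\mathcal L(Qq)=-\tfrac12\nabla\cdot(|Q|^2\nabla q)-i\mathbf J\cdot\nabla q+2|Q|^4q_1, \tag{8}
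$$

and hence $B(Qq)=\int(\frac12|Q|^2|\nabla q|^2+2|Q|^4q_1^2+2q_1\mathbf J\cdot\nabla q_2)$. Because $v<1$, this is comparable to $\|\nabla q\|^2+\|q_1\|^2$ when $q$ vanishes on a large disk. A partition of unity then shows that $B$ is bounded on $X$ and that

$$
B(\zeta)\ge c\|\zeta\|_X^2-C\|\rho^{-2}\zeta\|^2, \tag{9}
$$

where $c>0$ and the last term is compact. The kernel of $B$ contains $Z=\mathrm{span}\{\partial_xQ,\partial_yQ,iQ\}$.

We call $Q$ *nondegenerate* if the following two conditions hold.

- **(N1)** $Q$ lies on a $C^1$ branch with $Y_m=\partial Q/\partial v_m\in X$. Thus $\mathcal LY_m=-i\partial_mQ$ and $\ell_m=2B(Y_m,\cdot)$. The mass tensor $\mathsf M_{ml}=2B(Y_m,Y_l)$ has the eigenvalues $P'(v)<0$ along $\mathbf v$ and $P/v>0$ across it.
- **(N2)** There is no five-dimensional subspace of $X$ on which $B\le0$.

There is a $v_*>0$ such that the two-vortex dipole is nondegenerate for all $0<v<v_*$. Indeed, (N1) is established in Refs. [4,5], with $P\simeq2\pi/v$ and $P'\simeq-2\pi/v^2$ (see Proposition 1.2 of Ref. [5]). The main coercivity theorem of Ref. [5] states that $B(Qq)\ge c\int|Q|^4(|\nabla q|^2+q_1^2)$ under three local linear constraints. This extends to $X$ by density. Its right-hand side vanishes only on $\mathbb R\,iQ$, so (N2) follows.

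**Local spin frame.** With $U^\perp=(-u_2,u_1)$, we write

$$
(\psi_1,\psi_2)=U\phi+U^\perp\chi. \tag{10}
$$

The field $\phi$ carries the dipole and $\chi$ carries spin waves. We subtract the energy density of $U$, integrate by parts, and use the stationary equation. The conserved energy becomes

$$
\begin{aligned}
\mathcal H=\int\Big\{&\frac n2\left(|\nabla\phi|^2+|\nabla\chi|^2\right)+\frac{n^2}2\left(|\phi|^2+|\chi|^2-1\right)^2\\
&-2n\theta'\,\mathrm{Re}\,\bar\chi\partial_x\phi+\epsilon^2\left[(u_1^2-u_2^2)^2|\chi|^2+d_1d_2\right]\Big\}.
\end{aligned} \tag{11}
$$

Here $d_j=|\psi_j|^2-u_j^2$ is a linear combination of $|\phi|^2-1$, $|\chi|^2$, and $\mathrm{Re}\,\bar\chi\phi$, with coefficients quadratic in $U$. Equation (1) is equivalent to $in\,\partial_t\phi=\delta\mathcal H/\delta\bar\phi$ and $in\,\partial_t\chi=\delta\mathcal H/\delta\bar\chi$, that is,

$$
\begin{aligned}
i\partial_t\phi&=\left(-\tfrac12\nabla^2+|\phi|^2+|\chi|^2-1\right)\phi+\theta'\partial_x\chi+R_1,\\
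i\partial_t\chi&=\left(-\tfrac12\nabla^2+|\phi|^2+|\chi|^2-1\right)\chi-\theta'\partial_x\phi+R_2 .
\end{aligned} \tag{12}
$$

By Eq. (2) and the Sobolev inequality, $\|R_{1,2}\|\lesssim\epsilon^2$ as long as $E(\phi)+\|\chi\|_{H^1}\lesssim1$.

We solve Eq. (1) with $(\phi-Q,\chi)\in H^1$. By the standard subcritical theory [17], the solution is unique and continues as long as this norm is bounded. The conservation identities below are justified by approximation with $H^2$ data.

## III. Dynamics of a vortex dipole at a wide interface

Equation (12) shows that the dipole drives $\chi$ through the source $\theta'\partial_xQ$. A spin wave of energy $k^2/2$ is resonant when $k^2/2=\mathbf k\cdot\mathbf v$. In the frame of the dipole, the resonant wave traveling in the direction $\mathbf r/r$ has

$$
\mathbf k(\varphi)=\mathbf v+v\,\mathbf r/r,
$$

where $\varphi$ is the angle from $\mathbf v$ to $\mathbf r$. Its amplitude is fixed by a linear problem that does not contain $\Delta$.

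**Lemma 1.** *There are an outgoing solution $G$ of $LG=\partial_xQ$ and a continuous function $F(\varphi)$ such that, as $r\to\infty$,*

$$
G=\frac{e^{i\pi/4}F(\varphi)}{\sqrt{2\pi vr}}\,e^{i\mathbf k\cdot\mathbf r}+O(r^{-3/4}),\qquad(\nabla-i\mathbf k)G=O(r^{-1}). \tag{13}
$$

*One has $F=F_\parallel\cos\alpha-F_\perp\sin\alpha$, where $F_\parallel$ is even, $F_\perp$ is odd, and neither depends on $\alpha$. Moreover,*

$$
F_\parallel(\pi)=iP. \tag{14}
$$

We define

$$
A(t)=\frac\epsilon{\sqrt2}\,\mathrm{sech}(\sqrt2\epsilon v_xt),\qquad S(t)=\int_{-T}^tA^2dt',\qquad \mathbf f=\oint\frac{d\varphi}{2\pi}\,\mathbf k\,|F|^2 .
$$

**Theorem.** *Let $Q$ be nondegenerate, for example any dipole with $0<v<v_*$. Fix $|\alpha|<\pi/2$ and $\kappa>0$. For sufficiently small $\epsilon$, the solution of Eq. (1) with*

$$
\psi_j(\mathbf r,-T)=u_j(x)\,Q(\mathbf r+\mathbf vT)
$$

*exists for $|t|\le T$. There is a $C^1$ path $\mathbf a(t)$, with $\mathbf a(-T)=-\mathbf vT$, such that the following hold uniformly in $t$. On every fixed disk,*

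$$
\left\|(\psi_j/u_j)(\cdot+\mathbf a)-Q\right\|_{H^1}=O(\epsilon^{3/4-\kappa}),\qquad j=1,2. \tag{15}
$$

*Up to errors $O(\epsilon^{5/4-\kappa})$,*

$$
\mathbf P(\phi)=\mathbf P_0-\mathbf fS,\qquad E(\phi)=E(Q)-\mathbf v\cdot\mathbf f\,S,\qquad \dot{\mathbf a}=\mathbf v-\mathsf M^{-1}\mathbf fS. \tag{16}
$$

The path starts and ends at a distance of order $\Lambda^{1/4}$ interface widths from $x=0$. Thus $U\to(1,0)$ at its start and $U\to(0,1)$ at its end. Equation (15) says that the dipole passes from component 1 to component 2 with asymptotically empty cores. Since it holds for both $j$, it also proves the presence of the ghost dipole observed in Ref. [9].

To evaluate Eq. (16) at $t=T$, we use $S(T)=[1+o(1)]\,\epsilon/(\sqrt2v_x)$ and set

$$
I_{\parallel,\perp}=\oint\frac{d\varphi}{2\pi}(1+\cos\varphi)|F_{\parallel,\perp}|^2,\qquad 
I_\times=\oint\frac{d\varphi}{\pi}\sin\varphi\;\mathrm{Re}\,\bar F_\parallel F_\perp .
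$$

These three numbers depend only on $v$. The speed $v_{\rm out}$ and direction $\alpha_{\rm out}$ of $\dot{\mathbf a}(T)$ are

$$
v_{\rm out}-v=\sqrt{\frac\Delta2}\;\frac{I_\parallel\cos^2\alpha+I_\perp\sin^2\alpha}{|P'(v)|\cos\alpha}+o(\sqrt\Delta), \tag{17}
$$

$$
\alpha_{\rm out}-\alpha=\sqrt{\frac\Delta2}\;\frac{I_\times}{P}\sin\alpha+o(\sqrt\Delta). \tag{18}
$$

To the same accuracy, the energy lost is $v|P'|(v_{\rm out}-v)$. Equation (14) and the continuity of $F$ imply $I_\parallel>0$. Hence $v_{\rm out}>v$ for small $\Delta$, and the gain is of exact order $\sqrt\Delta$. Equation (14) is a counterpart of Darwin's relation between drift volume and added mass [1].

*Proof of Lemma 1.* We first remove the slowly decaying part of the source. Interior elliptic estimates for $\mathcal L\partial_mQ=0$ show that all derivatives of $Q$ are $O(\rho^{-2})$. Interpolation with $\nabla V=O(\rho^{-3})$ gives $\nabla^2V=O(\rho^{-5/2})$. The identity

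$$
\bar Q\nabla^2Q=\tfrac12\nabla^2V-|\nabla Q|^2+i\mathbf v\cdot\nabla V
$$

then gives $\nabla^2Q=O(\rho^{-5/2})$. Since $L(Q-1)=-V$, Eq. (4) yields

$$
L[-i(Q-1)]=v\,\partial_\parallel Q+O(\rho^{-5/2}).
$$

Next let $\Sigma=O(\rho^{-1})$ be the stream function of $\mathbf j-\mathbf vV$, with $\partial_\parallel\Sigma=j_\perp$. Because $\mathrm{curl}\,\mathbf j=O(\rho^{-4})$, we have $\nabla^2\Sigma=O(\rho^{-3})$, and so $L\Sigma=v\,\partial_\perp Q+O(\rho^{-3})$. Therefore

$$
G_0=-\frac{i(Q-1)\cos\alpha+\Sigma\sin\alpha}{v}\qquad\text{gives}\qquad w\equiv\partial_xQ-LG_0=O(\rho^{-5/2}).
$$

Conjugation by $e^{i\mathbf v\cdot\mathbf r}$ turns $L$ into $-\frac12\nabla^2+V-\frac12v^2$. A real potential $V=O(\rho^{-2})$ has no positive eigenvalues, and the outgoing resolvent at positive energy maps $\rho^{-s}L^2$ to $\rho^sH^2$ for $s>1/2$ [18,19]. This gives the outgoing solution of $LG_1=w$. It satisfies

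$$
G_1=\Gamma*(w-VG_1),\qquad \Gamma(\mathbf r)=\tfrac i2e^{i\mathbf v\cdot\mathbf r}H_0^{(1)}(vr).
$$

Since $VG_1\in L^1\cap L^2$, the function $G_1$ is bounded. Two further substitutions give $G_1=O(\rho^{-1/2})$, so $w-VG_1=O(\rho^{-5/2})$. We put

$$
G=G_0+G_1,\qquad F(\varphi)=\int e^{-i\mathbf k(\varphi)\cdot\mathbf r'}(w-VG_1)\,d^2r' .
$$

In the convolution, the region $r'>r/2$ contributes $O(r^{-1})$ to $G_1$ and $\nabla G_1$. For $r'<r/2$, the Hankel asymptotics give

$$
\Gamma(\mathbf r-\mathbf r')=\frac{e^{i\pi/4}e^{i\mathbf k\cdot(\mathbf r-\mathbf r')}}{\sqrt{2\pi vr}}\left[1+O\!\left(\min\{1,\rho'^2/r\}\right)\right]
$$

and $(\nabla-i\mathbf k)\Gamma(\mathbf r-\mathbf r')=O(\rho'r^{-3/2})$. Integration against $\rho'^{-5/2}$ proves Eq. (13). The parity statements follow from the mirror symmetry of $Q$.

At $\varphi=\pi$ we have $\mathbf k=0$. Green's formula for $Q-1$ and $G_1$ has boundary terms $O(r^{-1/2})$ and gives $-\int VG_1=\int(\bar Q-1)w$. Hence $F(\pi)=\int\bar Qw$. We take $\alpha=0$ and integrate over the strip $|r_\perp|<R$. The term

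$$
\bar QLG_0=\nabla\cdot\left[i\mathbf v\bar QG_0-\tfrac12\left(\bar Q\nabla G_0-G_0\nabla\bar Q\right)\right]
$$

contributes $O(1/R)$, and $\partial_\parallel Q$ integrates to zero. Letting $R\to\infty$ gives $F_\parallel(\pi)=\int(\bar Q-1)\partial_\parallel Q=iP$. ∎

We now build the field emitted during the crossing. It must include both retardation and the recoil of the source. Let

$$
\mathbf b(t)=-\mathsf M^{-1}\mathbf f\int_{-T}^tS\,dt',\qquad\text{so that}\qquad|\dot{\mathbf b}|\lesssim\epsilon,\quad|\ddot{\mathbf b}|\lesssim\epsilon^2 .
$$

Let $A_*(t)=A(t)\,\omega(\epsilon^{1/2}(t+T))$, where $\omega$ is smooth, vanishes below $-1$, and equals $1$ above $0$. With $s=t-\rho/v$ and $\tilde{\mathbf k}=\mathbf v+v\nabla\rho=\mathbf k+O(\rho^{-2})$, we set

$$
\chi_0=\mathcal A\,G,\qquad \mathcal A=A_*(s)\,e^{i\tilde{\mathbf k}\cdot[\mathbf b(t)-\mathbf b(s)]}. \tag{19}
$$

**Lemma 2.** *For $|t|\le T$,*

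$$
\|\chi_0\|_\infty\lesssim\epsilon,\qquad\|\chi_0\|_{H^1}\lesssim\epsilon^{1/2},\qquad\|\chi_0\|_{L^4}+\|L\chi_0\|=\tilde O(\epsilon),\qquad \mathbf p(\chi_0)=\mathbf fS+\tilde O(\epsilon^{5/4}).
$$

*The residual $\mathcal R=(i\partial_t-L-i\dot{\mathbf b}\cdot\nabla)\chi_0+A\,\partial_xQ$ satisfies*

$$
\|\chi_0(-T)\|_{H^1}+\int_{-T}^T\|\mathcal R\|\,dt=\tilde O(\epsilon^{3/4}). \tag{20}
$$

*Proof.* The support of $\mathcal A$ lies in $\rho\lesssim T$. Let $\Omega$ be the shell $-\epsilon^{-1/2}\le s+T\le0$, and put $\mu=\epsilon^2+\epsilon^{3/2}1_\Omega$. Since $|\mathbf b(t)-\mathbf b(s)|\lesssim\epsilon\rho$, differentiation gives

$$
|\mathcal A|\lesssim\epsilon,\qquad|\nabla\mathcal A|\lesssim\mu,\qquad|\nabla^2\mathcal A|\lesssim\epsilon^3+\epsilon^21_\Omega+\mu/\rho .
$$

We also have $|G|+|\nabla G|\lesssim\rho^{-1/2}$ and $\int|\mathcal A|^2\rho^{-1}d^2r\lesssim\int_{-\infty}^tA_*^2=S+O(\epsilon^{3/2})$. Together with $LG=\partial_xQ$, these give all the norm bounds, including the one at $t=-T$.

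By Eq. (13), $\mathbf p(\chi_0)=\int\mathbf k\,A_*^2(s)|G|^2d^2r+\tilde O(\epsilon^{3/2})$. Inserting $|G|^2=|F|^2/(2\pi vr)+O(r^{-5/4})$ and integrating over $r$ gives the stated momentum.

Direct calculation yields

$$
\begin{aligned}
\mathcal R={}&(A-\mathcal A)\partial_xQ+iG\left[\partial_t\mathcal A+v\nabla\rho\cdot\nabla\mathcal A-i\tilde{\mathbf k}\cdot\dot{\mathbf b}\,\mathcal A\right]\\
&+(\nabla\mathcal A-i\dot{\mathbf b}\mathcal A)\cdot(\nabla-i\tilde{\mathbf k})G+G\left(\tfrac12\nabla^2\mathcal A-i\dot{\mathbf b}\cdot\nabla\mathcal A\right).
\end{aligned}
$$

The square bracket is $O(\mu\rho^{-2})$, because $1-|\nabla\rho|^2=\rho^{-2}$ and $(\nabla\rho\cdot\nabla)\tilde{\mathbf k}=O(\rho^{-3})$. The last three terms are thus $O(\mu/\rho+(\epsilon^3+\epsilon^21_\Omega)\rho^{-1/2})$. In the first term, $A-\mathcal A$ is $O(\epsilon^2\rho)$ for $\rho\le v(t+T)$ and $O(\epsilon)$ elsewhere. Consequently

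$$
\|\mathcal R\|\lesssim\epsilon^{7/4}+\frac{\epsilon^{5/4}}{(1+t+T)^{1/2}}+\frac{\epsilon}{1+t+T},
$$

and integration proves Eq. (20). ∎

## IV. Stability of the vortex dipole during the penetration

It remains to show that the true solution stays close to $(Q,\chi_0)$. The argument ends with Gronwall's inequality over a time $T$, where a growth rate $\epsilon\Lambda^{1/2}$ is tolerable but $\epsilon\Lambda$ is not. We therefore track logarithms in the terms that are linear in the error.

We first construct a functional $\boldsymbol\beta$ that will define the position of the dipole. The usual choice $\langle Y_m,i\eta\rangle$ must be cut off, because $Y_m$ is not square integrable.

**Lemma 3.** *There are $Y_m^\epsilon$ with $\|Y_m^\epsilon\|_{H^1}\lesssim\Lambda^{1/2}$ such that, with $\beta_m(\zeta)=\langle Y_m^\epsilon,i\zeta\rangle$,*

$$
2B(Y^\epsilon_m,\zeta)=\ell_m(\zeta)+O(\epsilon^{1/2}\|\zeta\|_X),\qquad 2\beta_m(\partial_lQ)=-\mathsf M_{ml}+O(\epsilon^{1/2}), \tag{21}
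$$

$$
|\boldsymbol\beta(Qh)|\lesssim\Lambda^{1/2}\|h\|_\infty+\epsilon^{-1/2}\|\nabla h\|\qquad\text{for real }h\in H^1\cap L^\infty. \tag{22}
$$

*There is a constant $C_0$ such that $B+C_0|\boldsymbol\ell|^2\ge0$ and, for all $\zeta\in H^1$,*

$$
\|\zeta\|_X^2\lesssim\Lambda\left[B(\zeta)+C_0|\boldsymbol\ell(\zeta)|^2\right]+|\boldsymbol\beta(\zeta)|^2+\epsilon^4\|\zeta\|^2 . \tag{23}
$$

*Proof.* In this proof $\mathbf k$ is the Fourier variable. By Eqs. (4) and (5),

$$
V=\nabla\cdot\left[\tfrac12\nabla Q-i\mathbf v(Q-1)\right]+O(\rho^{-3}),
$$

so the integrals of $V$ over centered disks are bounded. Splitting the Fourier integral at $r=1/k$ and integrating by parts outside shows that $\hat V$ is bounded. The same is true of $\hat{\mathbf j}$, since $\nabla\cdot\mathbf j=\mathbf v\cdot\nabla V$, while $\mathrm{curl}\,\mathbf j$ is $O(\rho^{-4})$ and has zero integral.

Write $Y_m=Y^0+Q(q_1+iq_2)$, where $Y^0\in C_c^\infty$ and $q_1,\nabla q_1,\nabla q_2\in L^2$. We insert this into $\mathcal LY_m=-i\partial_mQ$ and use Eq. (8). Since $LQ=0$, the term $\mathrm{Im}\,\bar QLY^0$ is the divergence of a compactly supported field. We obtain

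$$
(2-\tfrac12\nabla^2)q_1-\mathbf v\cdot\nabla q_2=s_0+\nabla\cdot\mathbf s_1,\qquad 
\mathbf v\cdot\nabla q_1-\tfrac12\nabla^2q_2=\nabla\cdot\mathbf s_2 .
$$

Each source is a linear combination of $V$, $\mathbf j$, and integrable functions, because $\rho^{-2}L^2\subset L^1$. All sources therefore have bounded Fourier transforms. After dividing the second equation by $ik$, we have a system for $(\hat q_1,ik\hat q_2)$ with determinant

$$
(\mathbf v\cdot\mathbf k)^2/k^2-1-k^2/4\le v^2-1<0 .
$$

Hence $|\hat q_1|+k|\hat q_2|\lesssim1$ for $k\le1$.

Let $\tilde q_{1,2}$ be the parts of $q_{1,2}$ with $k>\epsilon^{1/2}$, and put $Y_m^\epsilon=Y^0+Q(\tilde q_1+i\tilde q_2)$. Then

$$
\|\tilde q_2\|+\|\tilde q_1\|_{\dot H^{-1}}\lesssim\Lambda^{1/2},\qquad\|\tilde q_2\|_{\dot H^{-1}}\lesssim\epsilon^{-1/2},
$$

and $Y_m-Y_m^\epsilon$ is $O(\epsilon^{1/2})$ in $X$ modulo $\mathbb R\,iQ$. This proves Eq. (21), since $2\beta_m(\partial_lQ)=-\ell_l(Y^\epsilon_m)$. Furthermore,

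$$
\beta_m(\zeta)=\langle Y^0,i\zeta\rangle+\int\left(\tilde q_2\,\mathrm{Re}\,\bar Q\zeta-\tilde q_1\,\mathrm{Im}\,\bar Q\zeta\right).
$$

This gives Eq. (22). Reading the last term as a pairing of $\dot H^{-1}$ with $\dot H^1$, it also extends $\boldsymbol\beta$ to $X$ with norm $O(\Lambda^{1/2})$ and with $\boldsymbol\beta(iQ)=O(1)$.

We claim that $B+C_0|\boldsymbol\ell|^2$ is coercive on the orthogonal complement of $Z$ in $X$ when $C_0$ is large. Otherwise that complement contains unit vectors $\zeta_N$ with $B(\zeta_N)+N|\boldsymbol\ell(\zeta_N)|^2\le1/N$. By Eq. (9), a subsequence has a nonzero weak limit $\zeta_\infty$ with $B(\zeta_\infty)\le0$ and $\boldsymbol\ell(\zeta_\infty)=0$. Since $B(Y_\parallel)<0$ and $B(Y_\parallel,\zeta_\infty)=0$, the span of $Z$, $Y_\parallel$, and $\zeta_\infty$ is five dimensional, and $B\le0$ on it. This contradicts (N2).

Finally, decompose $\zeta=\zeta'+\mathbf c\cdot\nabla Q+i\gamma Q$ with $\zeta'$ orthogonal to $Z$. Both $B$ and $\boldsymbol\ell$ depend only on $\zeta'$. Consider the mean of the imaginary part over the disk of radius $\epsilon^{-2}$. It is $O(\epsilon^2\|\zeta\|)$ for $\zeta$, $o(1)$ for $\nabla Q$, and $1+o(1)$ for $iQ$. For $\zeta'$ it is $O(\Lambda^{1/2}\|\zeta'\|_X)$, because the means over circles of radii $r_1<r_2$ differ by at most $\|\nabla\zeta'\|\sqrt{\ln(r_2/r_1)}$. Applying this mean and $\boldsymbol\beta$ to the decomposition gives a uniformly invertible system for $(\mathbf c,\gamma)$. Thus

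$$
|\mathbf c|+|\gamma|\lesssim\Lambda^{1/2}\|\zeta'\|_X+|\boldsymbol\beta(\zeta)|+\epsilon^2\|\zeta\|,
$$

and Eq. (23) follows. ∎

Energy alone does not control $|\eta|^2$ in $L^2$, because long-wavelength phase changes cost little. We absorb this term by a change of variable of the type introduced by Gérard and used for traveling waves by Lin, Wang, and Zeng [20]. Put $\delta=\epsilon^{2/3}$.

**Lemma 4.** *Suppose $\|\nabla\eta\|+\|W\|\le\delta$ and $\|\eta\|\le\epsilon^{-1/2}$. Then $\eta$ is $\tilde O(\delta)$ in $L^\infty+H^1$. There is a real $h$ such that $\zeta=\eta+Qh\in H^1$ satisfies $\|\zeta\|\lesssim\epsilon^{-1/2}$ and*

$$
\|h\|_\infty+\|\nabla h\|_{H^1}+\|L(Qh)\|+\|2\,\mathrm{Re}\,\bar Q\zeta-W\|+|\boldsymbol\ell(Qh)|+|\mathbf p(\eta)|=\tilde O(\delta^2), \tag{24}
$$

$$
B(\zeta)=\langle\eta,L\eta\rangle+\tfrac12\|W\|^2+\tilde O(\delta^3). \tag{25}
$$

*Proof.* Split any function as $f=f_<+f_>$ at wave number $1$. The Cauchy–Schwarz inequality in Fourier space gives

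$$
\|f_<\|_\infty\lesssim\epsilon^2\|f\|+\Lambda^{1/2}\|\nabla f\| .
$$

Thus $\|\eta_<\|_\infty$ and $\|\eta_>\|_{H^1}$ are $\tilde O(\delta)$. So is $\|\eta/\rho\|$, as one sees by splitting the integral at $r=\epsilon^{-2}$. The same bounds follow for $\bar Q\eta\equiv\tau+i\sigma$.

Take $h=\sigma_<^2/2$. The bounds on $h$, $\nabla h$, $\|\zeta\|$, and $\boldsymbol\ell(Qh)=2\int h\,\mathbf j$ are immediate, as is the bound on

$$
L(Qh)=-\tfrac12Q\nabla^2h-\nabla Q\cdot\nabla h+iQ\,\mathbf v\cdot\nabla h. \tag{26}
$$

Next,

$$
2\,\mathrm{Re}\,\bar Q\zeta-W=(\sigma_<^2-\sigma^2)+V(2h+|\eta|^2)-\tau^2 .
$$

The first two terms are $\tilde O(\delta^2)$ in $L^2$. For the third, $2\tau=W-|\eta|^2$ and $|\tau|\lesssim|\eta|$ imply

$$
\tau^2\lesssim|W||\eta_<|+|\eta_>|^2+|\eta|^4,
$$

and the Gagliardo–Nirenberg inequality gives $\|\eta\|_{L^8}^4\lesssim\|\eta\|\|\nabla\eta\|^3\le\delta^2$.

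Since $\sigma_<\nabla h$ is a gradient,

$$
\int\sigma\nabla h=\int\sigma_>\nabla h=\tilde O(\delta^3). \tag{27}
$$

Now $\mathbf p(\eta)=2\int\tau\nabla\sigma+\tilde O(\delta^2)$ by Eq. (5), and $\|\tau+h\|\lesssim\delta$. Equation (27) therefore gives $\mathbf p(\eta)=\tilde O(\delta^2)$.

For Eq. (25), it remains to bound $\langle2\eta+Qh,L(Qh)\rangle$. The first two terms of Eq. (26) contribute $\tilde O(\delta^3)$, the first after an integration by parts. The last contributes $2\int\sigma\,\mathbf v\cdot\nabla h$, to which Eq. (27) applies. ∎

*Proof of the theorem.* In the moving frame, write

$$
\phi(\mathbf r+\mathbf a,t)=Q+\eta,\qquad\chi(\mathbf r+\mathbf a,t)=\chi_0+z,\qquad D=\|\nabla\eta\|+\|W\|+\|z\|_{H^1},
$$

and fix $\mathbf a$ by $\boldsymbol\beta(\eta)=0$. Initially $\eta=0$ and $D=\tilde O(\epsilon^{3/4})$. We work on the maximal subinterval of $[-T,T]$, starting at $-T$, on which

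$$
D\le\delta,\qquad\|\eta\|\le\epsilon^{-1/2}. \tag{28}
$$

On this interval, Eq. (21) and the implicit function theorem define $\mathbf a$ as a $C^1$ function. Lemma 4 supplies $\zeta$, and Lemma 2 gives $\|\chi\|_{H^1}\lesssim\epsilon^{1/2}$ and $\|\chi\|_{L^4}\lesssim\delta$. We shall improve both bounds in Eq. (28).

*Momentum.* Let $e$ be the integrand of Eq. (11). Then

$$
\frac d{dt}[\mathbf P(\phi)+\mathbf p(\chi)]=\int\frac2n\,\mathrm{Re}\left(\nabla\bar\phi\,\frac{\delta\mathcal H}{\delta\bar\phi}+\nabla\bar\chi\,\frac{\delta\mathcal H}{\delta\bar\chi}\right).
$$

By Noether's identity, the factor multiplying $1/n$ is the divergence of the canonical stress tensor of $e$, minus the derivative of $e$ with respect to its explicit coordinate dependence. The stress tensor has $L^1$ norm $O(1)$. By Eq. (2), the rate of change is therefore $O(\epsilon^3+\epsilon^2\|\chi\|)=O(\epsilon^{5/2})$. Hence

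$$
\mathbf P(\phi)+\mathbf p(\chi)=\mathbf P_0+\tilde O(\epsilon^{3/2}). \tag{29}
$$

Lemma 2 now gives

$$
\mathbf P(\phi)-\mathbf P_0=-\mathbf fS+O(\epsilon^{1/2}D)+\tilde O(\epsilon^{5/4}). \tag{30}
$$

By Eq. (24), the same formula holds for $\boldsymbol\ell(\zeta)$. In particular, $\boldsymbol\ell(\zeta)=O(\epsilon)$.

*Velocity.* The first of Eqs. (12) becomes

$$
i\partial_t\eta=L\eta+(W+|\chi|^2)(Q+\eta)+i(\dot{\mathbf a}-\mathbf v)\cdot\nabla(Q+\eta)+\theta'\partial_x\chi+R_1 . \tag{31}
$$

By Lemma 4, the right-hand side equals $\mathcal L\zeta+i(\dot{\mathbf a}-\mathbf v)\cdot\nabla(Q+\eta)$ up to $\tilde O(\delta^2)$ in $H^{-1}$. We pair it with $Y_m^\epsilon$. The left-hand side gives $d\beta_m(\eta)/dt=0$, and Eq. (21) yields

$$
[\mathsf M+O(\epsilon^{1/2})](\dot{\mathbf a}-\mathbf v)=\boldsymbol\ell(\zeta)+O(\epsilon^{1/2}D)+\tilde O(\delta^2).
$$

With Eq. (30), this gives

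$$
\dot{\mathbf a}-\mathbf v-\dot{\mathbf b}=O(\epsilon^{1/2}D)+\tilde O(\epsilon^{5/4}). \tag{32}
$$

In particular, $\mathbf a-\mathbf vt=\tilde O(1)$. Symmetric operators acting on $\eta$ in Eq. (31) do not change its norm. The remaining terms give $d\|\eta\|/dt\lesssim\delta$, and so

$$
\|\eta\|=\tilde O(\epsilon^{-1/3}). \tag{33}
$$

*Spin waves.* The second of Eqs. (12) gives

$$
\begin{aligned}
i\partial_tz={}&\left[L+i(\dot{\mathbf a}-\mathbf v)\cdot\nabla+W+|\chi|^2\right]z+(W+|\chi|^2)\chi_0+i(\dot{\mathbf a}-\mathbf v-\dot{\mathbf b})\cdot\nabla\chi_0\\
&-\theta'\partial_x\eta-(\theta'-A)\partial_xQ+R_2-\mathcal R,
\end{aligned}
$$

where $\theta'$ is evaluated at $x+a_x$. The operator in square brackets is symmetric. Equations (2), (3), and (5) give $\|(\theta'-A)\partial_xQ\|=\tilde O(\epsilon^2)$. Lemma 2 and Eq. (32) then imply

$$
\frac{d}{dt}\|z\|\le C\epsilon D+\|\mathcal R\|+\tilde O(\epsilon^{7/4}).
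$$

By Eq. (20),

$$
\|z(t)\|\le C\epsilon\int_{-T}^tD\,dt'+\tilde O(\epsilon^{3/4}). \tag{34}
$$

*Energy.* Setting $n=1$ and dropping the second line of Eq. (11) changes $\mathcal H$ by $O(\epsilon^{3/2})$. Conservation of $\mathcal H$, together with Eqs. (7) and (29), therefore gives

$$
\langle\eta,L\eta\rangle+\langle\chi,L\chi\rangle+\tfrac12\left\|W+|\chi|^2\right\|^2=\tilde O(\epsilon^{3/2}).
$$

Since $\|L\chi_0\|=\tilde O(\epsilon)$, we may replace $\langle\chi,L\chi\rangle$ by $\langle z,Lz\rangle$, which is at least $\frac14\|\nabla z\|^2-C\|z\|^2$. Dropping $|\chi|^2$ from the last term costs $O(\delta^3)$. Equation (25) then yields

$$
B(\zeta)+\tfrac14\|\nabla z\|^2\le C\|z\|^2+\tilde O(\epsilon^{3/2}).
$$

We insert this into Eq. (23). There $\boldsymbol\ell(\zeta)=O(\epsilon)$, and $\boldsymbol\beta(\zeta)=\boldsymbol\beta(Qh)=\tilde O(\epsilon^{5/6})$ by Eq. (22). Using Eq. (24) to return from $\zeta$ to $\eta$ and $W$, we find

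$$
D\le C\Lambda^{1/2}\|z\|+\tilde O(\epsilon^{3/4}). \tag{35}
$$

*Closing the estimates.* Equations (34) and (35) and Gronwall's inequality give

$$
D\le\tilde O(\epsilon^{3/4})\,e^{C\Lambda^{3/4}}=\epsilon^{3/4-o(1)}. \tag{36}
$$

Equations (33) and (36) strictly improve Eq. (28). The solution and all the estimates therefore extend to $t=T$.

The momentum and velocity laws in Eq. (16) follow from Eqs. (30) and (32). The energy law follows from Eq. (7), whose right-hand side is $O(D^2)+\tilde O(\delta^3)$ by Eq. (25). Finally,

$$
\psi_1/u_1=\phi-\chi\tan\theta,\qquad\psi_2/u_2=\phi+\chi\cot\theta .
$$

On a fixed disk about $\mathbf a$, Eq. (3) bounds $\tan\theta$ and $\cot\theta$ by $e^{C\Lambda^{1/4}}$, while $\eta$ and $\chi$ are at most $\epsilon^{3/4-o(1)}$ in $H^1$. This proves Eq. (15). ∎

## V. Conclusions

We have proved from the two-component GP equation that a nondegenerate vortex dipole crosses a sufficiently wide interface at any angle. It keeps its shape and is accompanied by a ghost dipole in the minority component [Eq. (15)]. The result is unconditional for every speed below $v_*$. In particular, the threshold speed for penetration seen in Ref. [9] has no positive lower bound as $\Delta\to0$.

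Inside the interface the dipole loses momentum at a rate proportional to the square of the local spin gradient [Eq. (16)]. Spin waves carry away an energy of order $\Delta^{1/2}$, whereas Eq. (36) limits the energy in sound to $\Delta^{3/4-o(1)}$. The resulting changes in speed and direction are given by Eqs. (17) and (18). The speed increases because the backward emission amplitude has modulus equal to the momentum of the dipole [Eq. (14)].

The theorem concerns the limit $\Delta\to0$ at fixed velocity, and it follows the dipole until it is many interface widths past the interface. It does not locate the boundary of the penetration region or treat the occupied-core and disintegration regimes. For $v\ge v_*$, nondegeneracy remains a hypothesis. The coefficients $I_\parallel$, $I_\perp$, and $I_\times$ are fixed by the stationary linear problem of Lemma 1, and we have not evaluated them numerically.
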